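\documentclass[]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\aze}{\alpha_{\mathrm{ze}}}
\newcommand{\aan}{\alpha_{\mathrm{ann}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact capacity for correlated sets of patterns\\ in the discrete perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distance-based capacity measures how many pairs of similar patterns a
network can classify, at fixed distance $d$ between the inputs and fixed
fraction $D$ of discordant outputs. For the perceptron it was computed in the
replica-symmetric ansatz, with a result known to be wrong when the weights are
discrete. Here we solve the discrete case. For every $0<d<1$ and every $D$, we
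prove that there is a sharp capacity, and we give a variational formula for it
and for the entropy of solutions below it. The proof uses no ansatz and applies
to binary patterns and error-free classification. Prescribing which pairs are
discordant and letting the network choose them, previously treated as
equivalent, lead to different capacities, and we obtain both. For prescribed
outputs, we prove that an explicit zero-entropy formula is exact whenever its
value is at most $1/7$. As $d\to0$ the capacity vanishes as
$2\ln2/(D\ln(1/d))$, whereas the replica-symmetric expression has a positive
limit.
\end{abstract}

\section{Introduction}

A network that generalizes must respond in the same way to some similar
stimuli, and must tell others apart. How much of either it can do depends on
the similarity of the stimuli and on the precision of its synapses.

Borra, Cosentino Lagomarsino, Rotondo and Gherardi~\cite{Borra} made this
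question quantitative by extending Gardner's approach~\cite{GD} to two sets of
$\alpha N$ patterns in dimension $N$, matched in pairs at Hamming distance $d$.
Their distance-based capacity is the largest load $\alpha$ at which a
perceptron can classify both sets with a fraction $D$ of discordant pairs. In
the replica-symmetric (RS) ansatz they found
\begin{equation}\label{old}
\alpha_c^{\mathrm{RS}}(D|d)=\frac{\alpha_c^{\mathrm{RS}}(0|0)}{1+4(1-D)P_-+4DP_+},
\qquad P_-=\frac1\pi\arctan\sqrt{\frac d{1-d}},
\end{equation}
where $P_+=1/2-P_-$. For spherical weights the numerator is $2$. This formula
also appears in~\cite{Lopez}, and it has been extended to manifolds~\cite{Chung}
and, by function counting, to multiplets~\cite{Rotondo}. For discrete weights
the numerator is $4/\pi$. The authors of~\cite{Borra} note that this value is
incorrect, and leave open the computation with replica symmetry breaking.

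The rigorous theory of discrete weights has so far concerned uncorrelated
patterns. Krauth and M\'ezard~\cite{KM} predicted that the capacity is the load
$0.833$ at which the RS entropy vanishes. Matching bounds were proved under
numerical conditions~\cite{DS,Huang}, for which a computer-assisted
verification was recently given~\cite{Shmalo}. For more general constraints,
the RS entropy is known to be correct at small load~\cite{TalMF,BNSX}, and
sharp threshold sequences are known to exist~\cite{Xu,NS}, but these results do
not locate the capacity. Very recently, OpenAI~\cite{OAI} obtained a
variational formula for the free energy at every load (see
also~\cite{FS,CM}). That formula holds at positive temperature, for constraints
that involve one projection of the weights each.

Building on these works, we determine the distance-based capacity of the
discrete perceptron. This takes three steps. We extend the free-energy formula
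to constraints that involve two projections. We then pass to zero temperature,
with the number of discordant pairs fixed exactly. Finally, we show that the
resulting variational problem is solved by the RS point as soon as a function
of one variable is nonnegative, and we check this by hand, up to the capacity,
in an explicit part of the phase diagram.

\section{Definition of the approach and results}

\subsection{Correlated classification tasks}

Fix $0<d<1$, $0\le D\le1$ and $p=\lfloor\alpha N\rfloor$. Independently for
$\mu=1,\dots,p$, the pattern $\xi_\mu$ is uniform in $\{\pm1\}^N$, and its
partner $\bar\xi_\mu$ is obtained by flipping a uniformly chosen set $T_\mu$ of
$\lfloor dN\rfloor$ bits. This is the ensemble of~\cite{Borra}. By gauge
symmetry the outputs of the first set can be taken equal to $+1$.

For weights $W\in\{\pm1\}^N$, define the field $X_\mu(W)=(x_\mu,y_\mu)$ by
\begin{equation}
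x_\mu=\frac1{\sqrt{(1-d)N}}\sum_{i\notin T_\mu}\xi^i_\mu W_i,\qquad
y_\mu=\frac1{\sqrt{dN}}\sum_{i\in T_\mu}\xi^i_\mu W_i .
\end{equation}
The signs of $(W\cdot\xi_\mu,W\cdot\bar\xi_\mu)$ are $(+,\pm)$ exactly when
$X_\mu$ lies in the wedge $K_\pm$, where
\begin{equation}
K_+=\{\sqrt{1-d}\,x>\sqrt d\,|y|\},\qquad K_-=\{\sqrt d\,y>\sqrt{1-d}\,|x|\}.
\end{equation}
The wedges have standard Gaussian measures $P_\pm$. We write $\one_\pm$ for
their indicator functions, and $Z$ for a standard Gaussian variable in one or
two dimensions.

\subsection{Generalization properties of the discrete perceptron}

\subsubsection{Distance-based Gardner volume}

The output distance can be imposed in two ways. In the \emph{prescribed}
ensemble, $\mathcal N_\pre$ counts the weights with $X_\mu\in K_-$ for
$\mu\le\lfloor Dp\rfloor$ and $X_\mu\in K_+$ for the other pairs. In the
\emph{free} ensemble, $\mathcal N_\free$ counts the weights with all $X_\mu$ in
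$K_+\cup K_-$ and exactly $\lfloor Dp\rfloor$ of them, no matter which, in
$K_-$. Both volumes are introduced in~\cite{Borra}, where they are regarded as
equal up to an irrelevant factor. We keep them distinct.

An \emph{order parameter} $\zeta$ consists of an integer $n\ge0$, overlaps
$0\le q_0\le\dots\le q_n<1$, and probabilities $w_0,\dots,w_n>0$ with sum one.
Put $m_j=w_0+\dots+w_{j-1}$. The Parisi recursion is
\begin{equation}\label{rec}
f_{j-1}(X)=\frac1{m_j}\ln\E\exp\big[m_jf_j(X+\sqrt{q_j-q_{j-1}}\,Z)\big],
\qquad j=n,\dots,1 .
\end{equation}
For a function $U\ge0$ on $\mathbb R^2$, start from
$f_n(X)=\ln\E\,U(X+\sqrt{1-q_n}Z)$ and set $V_U(\zeta)=\E f_0(\sqrt{q_0}Z)$.
The cost of one pair in the two ensembles is
\begin{equation}\label{cost}
E_\pre=-(1-D)V_{\one_+}-DV_{\one_-},\qquad
E_\free=\sup_{\eta\in\mathbb R}\big\{\eta D-V_{\one_++e^\eta\one_-}\big\}.
\end{equation}
Monotonicity of $V_U$ in $U$ gives $E_\free\le E_\pre$, and the choice $\eta=0$
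gives $E_\free\ge\ln2$.

For the entropic term, take $0\le h_0\le\dots\le h_n$ and run (\ref{rec}) in
one dimension, with $h_j$ in place of $q_j$ and $f_n=\ln2\cosh$. Set
\begin{equation}\label{entropy}
\ell(h)=\E f_0(\sqrt{h_0}Z)-\frac{h_n}2,\qquad
S(\zeta)=\sup_h\Big\{\ell(h)+\frac12\sum_jw_jq_jh_j\Big\}.
\end{equation}
The choice $h=0$ shows that $S\ge\ln2$.

\subsubsection{Exact expression for the distance-based capacity}

The main result covers both ensembles, with the corresponding $\mathcal N$
and~$E$.

\medskip\noindent\textbf{Result 1.} \emph{For every $0<d<1$ and $0\le D\le1$,
the distance-based capacity of the discrete perceptron is}
\begin{equation}\label{main}
\alpha_c(D|d)=\inf_\zeta\frac{S(\zeta)}{E(\zeta)} .
\end{equation}
\emph{That is, as $N\to\infty$, $\Prob(\mathcal N=0)\to1$ if $\alpha>\alpha_c$,
while for $0<\alpha<\alpha_c$, in probability,}
\begin{equation}\label{sigma}
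\frac1N\ln\mathcal N\to\Sigma(\alpha):=\inf_\zeta\{S(\zeta)-\alpha E(\zeta)\}
\ge\Big(1-\frac\alpha{\alpha_c}\Big)\ln2>0 .
\end{equation}

The proof is in Appendices \ref{A} and \ref{B}. The infimum includes any number
of steps of replica symmetry breaking, and every trial $\zeta$ gives an upper
bound on the capacity. Eq.~(\ref{main}) is invariant under
$(d,D)\mapsto(1-d,1-D)$, and it shows that $1/\alpha_c$ is convex in $D$.

It also shows that the two ensembles are not equivalent. At $d=1/2$ the wedges
are adjacent quadrants, so $V$ splits into two scalar terms. Let $V_\Theta$ be
the scalar term for a half-line. Then $E_\pre=-2V_\Theta$, and
$V_{\one_++e^\eta\one_-}-V_\Theta-\eta/2$ is an even convex function of $\eta$
that vanishes at $0$. At $D=1/2$ this gives $E_\free=-V_\Theta$, so
\begin{equation}
\alpha_c^\free(\tfrac12|\tfrac12)=2\,\alpha_c^\pre(\tfrac12|\tfrac12).
\end{equation}

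\subsubsection{Zero-entropy formula and phase diagram}

Consider prescribed outputs. For $n=0$ and $q_0=Q$, the functionals become
\begin{equation}\label{RS}
\begin{split}
S(Q)&=\sup_{\hat Q\ge0}\Big\{\E\ln2\cosh(\hat Q^{1/2}Z)-\tfrac12\hat Q(1-Q)\Big\},\\
E(Q)&=-\E\ln U_Q(\sqrt QZ),\qquad U_t(X)=\Prob_Z(X+\sqrt{1-t}\,Z\in K).
\end{split}
\end{equation}
Here $K$ is $K_-$ with probability $D$ and $K_+$ otherwise, and is averaged
outside the logarithm. The zero-entropy load and the annealed load ($Q=0$) are
\begin{equation}
\aze=\inf_{0\le Q<1}\frac{S(Q)}{E(Q)}\ \le\
\aan=\frac{\ln2}{-(1-D)\ln P_+-D\ln P_-}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For every $0<d<1$ and $0\le D\le1$,}
\begin{equation}\label{ze}
0<\min\{\aze,\tfrac17\}\le\alpha_c^\pre\le\aze .
\end{equation}
\emph{In particular $\alpha_c^\pre=\aze$ whenever $\aze\le1/7$. For
$\alpha\le\min\{\aze,1/7\}$ the infimum in (\ref{sigma}) is attained at $n=0$.
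If $\aan\le1/7$, then}
\begin{equation}\label{closed}
\aan\,(1-6\aan^2)\le\alpha_c^\pre\le\aan .
\end{equation}

The proof is in Appendix \ref{C}. Since $P_+\le1/2$ and $P_-\le\sqrt d/2$, the
condition $\aan\le1/7$ holds when $d^D\le2^{-12}$, and in the mirror region
near $d=1$. For $D=1$ it holds up to $d=6\times10^{-4}$. For fixed $D>0$ we
obtain
\begin{equation}\label{log}
\alpha_c(D|d)\sim\frac{2\ln2}{D\ln(1/d)}\qquad(d\to0).
\end{equation}
This is true in the free ensemble too, because $E_\free\le E_\pre$ everywhere
and $E_\free\ge E_\pre-\ln2$ at $Q=0$.

Generalization is therefore possible at every distance. However, Eq.~(\ref{old})
never falls below one third of its numerator, while the exact capacity has no
positive lower bound. No change of the numerator, for instance from $4/\pi$ to
$0.833$, can make (\ref{old}) valid for discrete weights.

\section{Discussion and Conclusions}

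Eq.~(\ref{main}) settles the discrete case left open in~\cite{Borra}. Its
difference from the spherical formula has a simple reading. To separate two
nearly identical patterns, the weights must lie in a wedge of angle about
$\sqrt d$. Continuous weights pay for this with a bounded number of dimensions.
Discrete weights pay about $\frac12\log_2(1/d)$ of their $N$ bits. The upper
bound in (\ref{closed}) is just this count, and the lower bound shows that
almost all the bits can be used.

The closest earlier work is~\cite{OAI}. The functional $S$ and the strategy of
Appendix~\ref{A} are found there, for a single projection, and rest in turn on
Mourrat's contact-point argument~\cite{Mourrat}, the Aizenman--Sims--Starr
scheme~\cite{ASS}, and a concavity theorem of Chen, Issa and
Mourrat~\cite{CIM}. We give the proof because the scalar theorem does not
apply to pairs. The limit of hard constraints is not treated in~\cite{OAI}. We
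take it by adding one constraint at a time to a truncated logarithm, an idea of
Talagrand~\cite{TalMF} developed in~\cite{Xu,NS,BNSX}. Appendix~\ref{C} uses
the control representation of Auffinger and Chen~\cite{AC}, in a martingale
form similar to that of~\cite{Uninv}. To our knowledge, Results 1 and 2 are
new. Result 2 does not follow from small-load theorems such as~\cite{BNSX}:
their range of validity depends on the constraint, whereas the constant $1/7$
does not, and this is why it reaches the capacity.

Two questions remain open. We expect that $\alpha_c^\pre=\aze$ also when
$\aze>1/7$, but we have not proved it. It would follow, at any given $(D,d)$,
from the one-variable inequality (\ref{crit}) at $\alpha=\aze$. We have also
not computed the capacity of the free ensemble with spherical weights. That
problem is not convex, and there is no reason for (\ref{old}) to describe it.

\appendix

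\section{Free energy at positive temperature}\label{A}

Let the potentials $u_\mu$ be drawn independently from a finite family of
bounded, almost everywhere continuous functions on $\mathbb R^2$, and let $V$
be the average of $V_{e^u}$ over this choice. We prove that, in probability,
\begin{equation}\label{soft}
\frac1N\ln\mathcal Z\to\mathcal P:=\inf_\zeta\{S(\zeta)+\alpha V(\zeta)\},
\qquad \mathcal Z=\sum_We^{\sum_\mu u_\mu(X_\mu(W))}.
\end{equation}
Brackets denote Gibbs averages over replicas, and $R_{ab}=W^a\cdot W^b/N$.

\subsection{Known facts}

Let $m(t)=\sum_{q_j\le t}w_j$. For smooth $u$ with bounded derivatives,
(\ref{rec}) says that $V_{e^u}=\Phi(0,0)$, where
\begin{equation}\label{pde}
\partial_t\Phi+\tfrac12\big(\tr\nabla^2\Phi+m|\nabla\Phi|^2\big)=0,\qquad\Phi(1,\cdot)=u .
\end{equation}
Along the diffusion $dX_t=m\nabla\Phi\,dt+dB_t$, $X_0=0$, the gradient
$\nabla\Phi$ is a martingale. Thus $b(t)=\E|\nabla\Phi(t,X_t)|^2$, averaged
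also over $u$, is nondecreasing, with derivative $\E\|\nabla^2\Phi\|^2$. From
any starting point It\^o's formula gives
$\nabla^2\Phi=\E[\nabla^2u+\int m(\nabla^2\Phi)^2]$ and
$\E\int\|\nabla^2\Phi\|^2\le\sup|\nabla u|^2$. Hence $b$ is bounded and
Lipschitz, uniformly in $\zeta$. The same holds for the analogous function
$\tau<1$ of the recursion defining $\ell$, whose time runs over $[0,h_n]$. We
use four known facts.

(F1) \emph{Cascades}~\cite{Pan,PT}. Sample leaves $\gamma^a$ from the Ruelle
cascade with parameters $m_1,\dots,m_n$. Give the replicas Gaussian fields
$X^a$ whose components are independent, with variance $1$ and covariance
$q_{\gamma^a\wedge\gamma^b}$. Then $V_{e^u}=\E\ln\langle e^{u(X)}\rangle$. After
tilting by $e^{u(X)}$, the event $\gamma^1\wedge\gamma^2=j$ still has averaged
probability $w_j$. Given this event, $X^1$ and $X^2$ are the endpoints of two
copies of the diffusion that coincide until time $q_j$ and then evolve
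independently. This holds in any dimension, and likewise for $\ell$.

(F2) \emph{Ultrametricity}~\cite[Chs.~2, 3]{Pan}. Add
$N^{2/5}\sum_{l\ge1}2^{-l}a_lg_l(W)$ to the exponent, where $a_l\in[1,2]$ and
the $g_l$ are independent Gaussian processes with covariances $R_{12}^l$. This
changes $N^{-1}\E\ln\mathcal Z$ by $O(N^{-1/5})$. The Ghirlanda--Guerra
identities hold in the limit if
\begin{equation}\label{gg}
\E\big\langle|g_l-\E\langle g_l\rangle|\big\rangle=o(N^{2/5})\quad\text{for each }l .
\end{equation}
In that case, any limit in law of the array $(R_{ab})_{a\ne b}$ is nonnegative,
and is the limit of the arrays $(q_{\gamma^a\wedge\gamma^b})$ of any order
parameters $\zeta^i$ that converge weakly to the law of $R_{12}$. If
$\ln\mathcal Z$ has variance $O(N)$, then (\ref{gg}) holds on average over
independent uniform $a_l$.

(F3) \emph{Continuity}~\cite[Sec.~1.3]{Pan}. For an independent Gaussian field
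with bounded covariance, $\E\ln\langle e^{u(X)}\rangle$ and the tilted averages
of bounded continuous functions depend continuously on the law of the sampled
covariance and overlap arrays. Here $u$ is continuous and bounded, or equal to
$\ln\cosh$. This follows by approximating $\ln z$ and $1/z$ by polynomials.

(F4) \emph{Concavity}~\cite[Sec.~2]{CIM}. The function $\ell$ is concave in
$h$. Differentiating the recursions gives
$\partial_{h_j}\ell=-\frac12w_j\tau(h_j)$ and
$\partial_{q_j}V=-\frac12w_jb(q_j)$.

\subsection{Reduction to smooth potentials and Gaussian patterns}

Changing, adding or removing one pair changes $\ln\mathcal Z$ by a bounded
amount. Hence $\ln\mathcal Z$ has variance $O(N)$, and it suffices to study its
mean. For the same reason we may take $p$ to be Poisson, or fix the number of
pairs with each potential.

If $|u|,|u'|\le M$, then
$|\ln\langle e^u\rangle-\ln\langle e^{u'}\rangle|\le e^{2M}\langle|u-u'|\rangle$.
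Apply this to one pair at a time on the left of (\ref{soft}), and to (F1) on
the right. The law of $X_\mu(W)$ does not depend on $W$ and tends to that of
$Z$, so in the limit both sides change by at most $\alpha e^{2M}\E|u-u'|(Z)$.
We may therefore assume that $u$ is smooth with compact support.

Next replace the fields, one at a time, by $G_\mu W/\sqrt N$, with $G_\mu$ a
$2\times N$ standard Gaussian matrix. A pair contributes
$\E\ln\langle e^{u(X)}\rangle$, where the bracket is independent of that pair.
By polynomial approximation of the logarithm, only the joint law of finitely
many $X(W^a)$ matters. Given $T_\mu$, these are sums of independent terms of
size $O(N^{-1/2})$. Their two components are independent, each with covariance
$R_{ab}+o(1)$ in probability. The central limit theorem applies uniformly in
the $W^a$, so each replacement costs $o(1)$.

\subsection{Upper bound}

Fix $\zeta$ and $\epsilon>0$. Let $F_N(t,h,a)$ be $N^{-1}\E\ln$ of the
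partition function over $(W,\gamma)$, with cascade weights on $\gamma$, a
Poisson$(tN)$ number of pairs, the perturbation of (F2), and the additional
term $\sum_iW_iY^i_\gamma-Nh_n/2$. The $Y^i$ are independent Gaussian fields
with covariance $h_{\gamma\wedge\gamma'}$. Then $F_N(0,h,a)=\ell(h)+o(1)$ and
$F_N\le\ell(h)+O(1)$. We maximize
\begin{equation}\label{contact}
F_N(t,h,a)+\frac12\sum_jw_jq_jh_j-t\,(V(\zeta)+\epsilon)-\sum_l2^{-l}(a_l-\tfrac32)^2
\end{equation}
over $t\in[0,\alpha]$, $h$ and $a$. Using $\cosh(y+z)\le e^{|z|}\cosh y$ in the
recursion gives $\ell(h)\le C+\sqrt{h_0}-\frac12\sum_jw_jh_j$. Since $q_n<1$,
$S(\zeta)$ is finite and the maximum is attained with $h$ bounded uniformly
in~$N$. If $t=0$ at the maximizer, then
$F_N(\alpha,0,\frac32)\le S(\zeta)+\alpha(V(\zeta)+\epsilon)+o(1)$, as
required. Suppose instead that $t>0$ along a subsequence.

We first check (\ref{gg}) at the maximizer. The logarithm of the partition
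function still has variance $O(N)$. Indeed, condition on the pairs, the
perturbation and the fields at the root of the cascade. The logarithm is then
the value of the recursion, plus a difference of two variables, each
distributed as the logarithm of the unnormalized mass of the cascade. That
difference has bounded variance. The value of the recursion has variance $O(N)$
by bounded differences and the Gaussian Poincar\'e inequality.

Since $F_N$ varies by $o(1)$ with $a$, each $a_l$ tends to $3/2$. By
maximality, the second difference of $F_N$ in $a_l$ with step $y\le1/4$ is at
most $2y^2$. Letting $y\to0$ gives
$\E\langle(g_l-\langle g_l\rangle)^2\rangle=O(N^{1/5})$. By convexity in $a_l$,
the derivative of the random free energy deviates from its mean by at most
$2y+O(N^{-1/2}/y)$ in $L^1$. The choice $y=N^{-1/4}$ gives
$\E|\langle g_l\rangle-\E\langle g_l\rangle|=O(N^{7/20})$. This proves
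(\ref{gg}).

Pass to a subsequence along which the overlap array converges, and take
$\zeta^i$ as in (F2). We have $\partial_tF_N=\E\ln\langle e^{u(X)}\rangle$ for a
fresh pair. Maximality in $t$ and (F3) give
\begin{equation}\label{contra}
\lim_iV(\zeta^i)\ge V(\zeta)+\epsilon .
\end{equation}
Increasing $h_j,\dots,h_n$ together cannot increase (\ref{contact}). By
Gaussian integration by parts,
\[
\E\langle R_{12}\one\{\gamma^1\wedge\gamma^2\ge j\}\rangle\ge\sum_{k\ge j}w_kq_k,
\]
and the event has probability $1-m_j$ by (F1). Let $q(y)$ and $q_\infty(y)$ be
the quantile functions of $\zeta$ and of the limit law of $R_{12}$. It follows
that $\int_y^1q_\infty\ge\int_y^1q$ at $y=m_0,\dots,m_n,1$. The left side is
concave and the right side is affine between these points, so the inequality
holds for all $y$.

Interpolate linearly between the quantile functions $q$ of $\zeta$ and $q^i$ of
$\zeta^i$, on a common partition. Since $b$ is nonnegative, nondecreasing and
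bounded, (F4) and summation by parts give
$V(\zeta^i)-V(\zeta)\le C\sup_y\int_y^1(q-q^i)\to0$. This contradicts
(\ref{contra}).

\subsection{Lower bound}

Let $\delta_N(a)$ be the increment of $\E\ln\mathcal Z$ from $N$ to $N'=N+1$
weights, with Poisson numbers of pairs and the perturbation of (F2). The
expansion below shows that $\delta_N$ is uniformly bounded. By Ces\`aro
summation and averaging over $a$, it suffices to prove
$\liminf\delta_N(a_N)\ge\mathcal P$ along any sequence satisfying (\ref{gg}).

Passing to subsequences, we assume that the overlap array converges, take
$\zeta^i$ as in (F2), and assume that the corresponding functions $b^i$
converge uniformly to some $b$. Put $h^i_j=\alpha b^i(q^i_j)$. We may also
assume that $J_\infty=\lim_i\frac12\sum_jw^i_jq^i_jh^i_j$ exists.

Raising the Poisson mean from $\alpha N$ to $\alpha N'$ changes the law of the
disorder by $o(1)$ in total variation. It therefore contributes
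$\alpha\lim_iV(\zeta^i)+o(1)$ to $\delta_N$. From now on we ignore the event
$p>2\alpha N$, whose probability is exponentially small.

Now add a weight $\varepsilon=\pm1$. The covariance of the perturbation changes
by $O(N^{-1/5})$ uniformly. By Gaussian interpolation this changes
$\E\ln\mathcal Z$, and averages of bounded functions of two replicas, by
$o(1)$. The fields become $\sqrt{1-1/N'}X_\mu+\varepsilon z_\mu/\sqrt{N'}$, with
independent standard Gaussian $z_\mu$. By Taylor's formula the exponent gains
\[
\varepsilon Y+\frac1{2N'}\sum_\mu\big(z_\mu\cdot\nabla^2u_\mu\,z_\mu-X_\mu\cdot\nabla u_\mu\big),
\qquad Y=\frac1{\sqrt{N'}}\sum_\mu z_\mu\cdot\nabla u_\mu ,
\]
with a remainder at most $CN^{-3/2}\sum_\mu(1+|z_\mu|)^3$ for all $W$. For each
$W$, replacing the quadratic forms by their traces is an error $O(N^{-1/2})$ in
$L^2$, and all terms have bounded exponential moments. By H\"older's and
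Jensen's inequalities the replacement costs $o(1)$. The new weight thus tilts
the Gibbs measure by $\exp(\varepsilon Y-\hat R_{11}/2+J)$, where $Y$ is
Gaussian with covariance $\hat R$ and
\begin{align*}
\hat R_{12}&=\frac1{N'}\sum_\mu\nabla u_\mu(X^1_\mu)\cdot\nabla u_\mu(X^2_\mu),\\
J&=\frac1{2N'}\sum_\mu\big(\tr\nabla^2u_\mu+|\nabla u_\mu|^2-X_\mu\cdot\nabla u_\mu\big).
\end{align*}

We claim that $\hat R_{12}-\alpha b(R_{12})\to0$ and $J\to J_\infty$ in mean
square. Set
$\Xi_\mu=\nabla u_\mu(X^1_\mu)\cdot\nabla u_\mu(X^2_\mu)-b(R_{12})$. Since $p$
is Poisson, $\E\langle(\sum_\mu\Xi_\mu/N')^2\rangle$ equals
$\alpha^2\E\langle\Xi_1\Xi_2\rangle+O(1/N)$, where the last bracket is tilted
by two fresh pairs. By (F3) its limit can be computed in the cascades
$\zeta^i$. There, given $\gamma^1\wedge\gamma^2=j$, the two factors are
independent by (F1), with mean $b^i(q^i_j)-b(q^i_j)\to0$. This proves the first
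claim. The same argument applies to $J$, because Gaussian integration by parts
in the tilted cascade gives
\[
\E\langle\tr\nabla^2u+|\nabla u|^2-X\cdot\nabla u\rangle=\sum_jw^i_jq^i_jb^i(q^i_j).
\]
Using (F3) once more, we find
\begin{equation}\label{incr}
\lim_N\delta_N=\lim_i\Big\{\alpha V(\zeta^i)+\ell(h^i)+\frac12\sum_jw^i_jq^i_jh^i_j\Big\}.
\end{equation}

The $N'$ sites are exchangeable, so
$\E\langle(\varepsilon^1\varepsilon^2-R_{12})\psi(R_{12})\rangle\to0$ for every
continuous $\psi$. Put $\tilde q^i_j=\tau^i(h^i_j)$. By (F1) and (F3), this
reads $\sum_jw^i_j(\tilde q^i_j-q^i_j)\psi(q^i_j)\to0$. The differences
$\tilde q^i_j-q^i_j$ are uniformly Lipschitz functions of $q^i_j$. Extend these
functions to $[0,1]$ and take for $\psi$ a subsequential uniform limit. We get
$\sum_jw^i_j(\tilde q^i_j-q^i_j)^2\to0$.

We may therefore replace $q^i$ by $\tilde q^i$ in (\ref{incr}), keeping $h^i$.
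By (F4), $h^i$ is a stationary point of the concave function maximized in
(\ref{entropy}) for $\tilde\zeta^i=(w^i,\tilde q^i)$. Hence (\ref{incr}) equals
$\lim_i\{\alpha V(\tilde\zeta^i)+S(\tilde\zeta^i)\}\ge\mathcal P$. This proves
(\ref{soft}).

\section{Zero-temperature limit and derivation of the critical capacity}\label{B}

\subsection{Upper bound}

Give a violated constraint the weight $e^{-\kappa}$ instead of $0$. In the free
ensemble, first use
$\mathcal N_\free\le e^{-\eta\lfloor Dp\rfloor}\sum_W\prod_\mu(\one_++e^\eta\one_-)(X_\mu)$.
Apply (\ref{soft}), and let $\kappa\to\infty$ at fixed $\zeta$ and $\eta$ by
monotone convergence. For every $\zeta$ and $\epsilon>0$ we obtain
$\mathcal N\le e^{N(S(\zeta)-\alpha E(\zeta)+\epsilon)}$ with probability
tending to one. This is the upper bound in (\ref{sigma}). If $\alpha>\alpha_c$
the exponent can be made negative, and then $\mathcal N=0$.

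\subsection{The cost of one hard constraint}

Let $G$ be a probability measure on $\{\pm1\}^N$ whose atoms are at most
$e^{-\delta N}$. For an independent pair and $K=K_\pm$, put
$\Lambda=\min\{N,-\ln G(X\in K)\}$. We show that
\begin{equation}\label{tail}
\Prob(\Lambda\ge a)\le Ce^{-ca}\qquad(a\ge0),
\end{equation}
with positive constants that depend only on $\delta$ and $d$. By monotonicity
it suffices to treat $a\le c_1N$ for a small $c_1$. We take $K=K_+$; for $K_-$,
exchange the roles of $x$ and $y$.

Draw $k=\lfloor e^a/2\rfloor$ independent samples from $G$. If
$G(X\in K)\le e^{-a}$, then with probability at least $1/2$ no sample has
$X\in K$. It is therefore enough to show that the latter event has probability
at most $Ck^{-c}$.

Choose $\theta>0$ such that a Hamming ball of radius $\theta N$ has at most
$e^{\delta N/2}$ points. Except with probability $Ck^2e^{-cN}\le C/k$, any two
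samples differ in at least $\theta N$ sites and, by Hoeffding's inequality for
sampling without replacement, in at least $\theta(1-d)N/2$ sites outside the
flipped set $T$. Fix such samples and $T$. By Hoeffding's and Markov's
inequalities, at least $k/2$ samples have $|y|\le M$, except with probability
$4e^{-M^2/2}$.

This selection depends only on the bits in $T$. On the selected samples, $x$ is
a linear form in the other bits, with coefficient vectors of bounded norm,
entries $O(N^{-1/2})$ and mutual distances at least $\sqrt{2\theta}$. The
Sudakov minoration for random signs~\cite{TalUL} states that $k'$ vectors with
entries bounded by $b_0$ and mutual distances at least $a_0$ have expected
maximum at least $c\min\{a_0\sqrt{\ln k'},a_0^2/b_0\}$. The maximum is a convex
Lipschitz function of the signs, so it has Gaussian
concentration~\cite{Ledoux}. Hence some selected sample has
$x\ge c_2\sqrt{\ln k}$, except with probability $Ck^{-c}$. If
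$M=\frac12c_2\sqrt{(1-d)\ln k/d}$, this sample has $X\in K_+$. This proves
(\ref{tail}).

\subsection{Lower bound}

Let $\alpha<\alpha_c$, $\delta=\Sigma(\alpha)/2$ and
$\ln_\delta z=\max\{\ln z,\delta N\}$. Let $n_0(W)$ be the number of violated
constraints; in the free ensemble these are the pairs outside $K_+\cup K_-$.
Let $n_-(W)$ be the number of pairs in $K_-$. Define
\[
\mathcal Z_\kappa=\sum_W\exp\big[-\kappa n_0(W)-\beta|n_-(W)-Dp|\big],
\]
with $\beta=0$ in the prescribed ensemble and any fixed $\beta>0$ in the free
one.

\emph{Finite $\kappa$.} We claim that
$\mathcal Z_\kappa\ge e^{N(\Sigma(\alpha)-o(1))}$ in probability. For prescribed
outputs this follows from (\ref{soft}) and the monotonicity of $V_U$.

For free outputs, let $\mathcal P(\eta)$ be the limit (\ref{soft}) for the
weights $e^{-\kappa n_0+\eta n_-}$. Monotonicity gives
$\mathcal P(\eta)-\alpha\eta D\ge\Sigma(\alpha)$ for all $\eta$. The function
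$\mathcal P$ is convex, as a limit of convex functions. By (F1),
$\partial_\eta^2V$ is the averaged variance of an indicator, so it is at most
$1$. Thus $\mathcal P-\alpha\eta^2/2$ is an infimum of concave functions, and is
concave. It follows that $\mathcal P$ is differentiable, so $n_-/N$
concentrates at $\mathcal P'(\eta)$ under the Gibbs measure.

Let $\eta_*$ minimize $\mathcal P(\eta)-\alpha\eta D$ on $[-\beta,\beta]$.
Whether $\eta_*$ is interior or an endpoint,
\[
\eta_*(\mathcal P'(\eta_*)-\alpha D)=-\beta|\mathcal P'(\eta_*)-\alpha D| .
\]
The configurations typical at $\eta_*$ therefore contribute
$e^{N(\mathcal P(\eta_*)-\alpha\eta_*D-o(1))}$ to $\mathcal Z_\kappa$, which
proves the claim.

\emph{Infinite $\kappa$.} Change $e^{-\kappa}$ to $0$ one pair at a time. At
each step, let $\mathcal Z'$ and $G$ be the partition function and the Gibbs
measure without the current pair, keeping $Dp$ fixed. If
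$\mathcal Z'<e^{\delta N-\beta}$, the step does not change $\ln_\delta$.
Otherwise, since all weights are at most one, the atoms of $G$ are at most
$e^{-\delta N/2}$ for large $N$, and (\ref{tail}) applies. The step removes at
most $e^{\beta-\kappa}\mathcal Z'$ and leaves at least
$e^{-\beta}G(X\in K)\mathcal Z'$, where $K$ is an allowed wedge. So it lowers
$\ln_\delta$ by at most
\[
\ln(1+e^{2\beta-\kappa+\Lambda})+N\one\{\Lambda=N\}.
\]
By (\ref{tail}), the mean of this bound tends to zero as $N\to\infty$ and then
$\kappa\to\infty$. Summing over the pairs and using Markov's inequality gives
$\mathcal Z_\infty\ge e^{N(\Sigma(\alpha)-o(1))}$ in probability. This proves
Result 1 for prescribed outputs. It also covers $D\in\{0,1\}$, where the two
ensembles coincide, as do the two costs (let $\eta\to\mp\infty$).

\emph{The exact number of discordant pairs.} Let $0<D<1$. Apply the last bound
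to the first $p'=\lfloor\alpha'N\rfloor$ pairs, where $\alpha'<\alpha$, and
note that $\Sigma(\alpha')\ge\Sigma(\alpha)$. The configurations with
$|n_--Dp'|>N/\beta$ contribute less than one to $\mathcal Z_\infty$. Hence some
value of $n_-$ within $N/\beta$ of $Dp'$ is shared by at least
$e^{N(\Sigma(\alpha)-o(1))}$ solutions.

Take $1/\beta<(\alpha-\alpha')\min\{D,1-D\}$. We can then prescribe the outputs
of the remaining pairs, as a function of the first $p'$, so that the total
number of discordant pairs is exactly $\lfloor Dp\rfloor$. By (\ref{tail}),
each of these constraints lowers $\ln_\delta$ of the number of solutions by at
most a constant on average. Letting $\alpha'\to\alpha$ completes the proof of
Result~1.

\section{Saddle point equations and exactness of the zero-entropy formula}\label{C}

We work with prescribed outputs. All averages include the random wedge $K$ of
(\ref{RS}). Let $(Q,\hat Q)$ solve the saddle point equations
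\begin{equation}\label{sp}
\hat Q=\alpha\,\E|\nabla\ln U_Q(\sqrt QZ)|^2,\qquad Q=\E\tanh^2(\hat Q^{1/2}Z).
\end{equation}
Put $s=1-Q$ and $\lambda_*(t)=1-\max\{t,Q\}$.

\subsection{A criterion for replica symmetry}

Let $X_t$ be a planar Brownian motion up to time $Q$, conditioned from then on
to end in $K$ at time $1$. Its drift for $t\ge Q$ is $v_t=\nabla\ln U_t(X_t)$.
The matrix $H_t=-\nabla^2\ln U_t$ satisfies
\begin{equation}\label{hess}
0\le H_t\le(1-t)^{-1}.
\end{equation}
The lower bound is Pr\'ekopa's theorem, and the upper bound holds because
$(1-t)^{-1}-H_t$ is a multiple of a covariance matrix. Hence $v_t$ is a
square-integrable martingale for $t<1$. We extend it to $t<Q$ by conditional
expectation and set $b(t)=\E|v_t|^2$. It\^o's formula gives
\begin{equation}\label{I}
I(t):=-\E\ln U_t(X_t)=\frac12\int_t^1b\quad(t\ge Q),\qquad E(Q)=I(Q).
\end{equation}

Let $Y_r$ be a scalar Brownian motion up to time $\hat Q$, with drift
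$\tanh Y_r$ afterwards. Then $\tanh Y_r$ is a martingale for $r\ge\hat Q$, which
we again extend backwards. Its diffusion coefficient $\chi\in(0,1]$ is
$\sech^2Y_r$ for $r\ge\hat Q$, and the conditional mean of $\sech^2Y_{\hat Q}$
before. Its second moment $t$ increases from $0$ to $1$. Let $r(t)$ be the
inverse function, and let $M_t$ be the martingale at time $r(t)$. Then
$\E\chi=\lambda_*$, and
\begin{equation}\label{M}
\E M_t^2=t,\quad dM_t=\sigma_t\,dB_t,\quad\E\sigma_t=\lambda_*\sqrt{r'},\quad
r'=\frac1{\E\chi^2}\ge\frac1{\lambda_*}.
\end{equation}
By (\ref{sp}), $r(Q)=\alpha b(Q)=\hat Q$. We prove that the condition
\begin{equation}\label{crit}
\Delta(t):=\int_Q^t(r-\alpha b)\ge0\qquad\text{for all }t\in[0,1]
\end{equation}
implies $\Sigma(\alpha)=S(Q)-\alpha E(Q)=\Delta(1)/2\ge0$, and hence
$\alpha\le\alpha_c^\pre$.

Given any $\zeta$, let $\lambda(t)=\int_t^1m$ and
$k=\lambda_*^2/\lambda-\lambda_*$. The function $k$ vanishes on $[t_*,1)$ for any
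$t_*\ge\max\{q_n,Q\}$.

\emph{The cost.} For any adapted $a_t$, It\^o's formula and (\ref{pde}) give
\begin{equation}\label{control}
V_{e^u}\ge\E\Big[u(\tilde X_1)-\frac12\int_0^1m|a_t|^2dt\Big],
\qquad d\tilde X_t=ma_t\,dt+dB_t,\quad\tilde X_0=0,
\end{equation}
with equality for $a=\nabla\Phi$. Choose $a_0=(\lambda_*/\lambda)(0)\,v_0$ and
$da=(\lambda_*/\lambda)\,dv$. Then $\tilde X+\lambda a$ and $X+\lambda_*v$ have
the same initial value and the same differential. Since $a-v$ is constant after
$t_*$, we get $\tilde X_1=X_1\in K$. Let $e^u$ decrease to the indicator of the
closure of $K$. Integrating by parts,
\[
2E(\zeta)\le\int_0^1m\,\E|a_t|^2dt
=\frac{\lambda_*^2(0)}{\lambda(0)}\,b(0)+\int_0^1\frac{\lambda_*^2}\lambda\,b' .
\]
By (\ref{I}) this is an equality for $\lambda=\lambda_*$. Subtracting,
\begin{equation}\label{dE}
E(\zeta)-E(Q)\le-\frac12\int_0^1k'b .
\end{equation}

\emph{The entropy.} For a function $\omega\ge0$, take $h_j=\int_0^{q_j}\omega^2$
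in (\ref{entropy}). The analogue of (\ref{control}), with control $M$, is
\[
\ell(h)+\frac12\int_0^{t_*}\omega^2\ge\E\ln2\cosh\tilde Y-\frac12\int_0^{t_*}m\omega^2t\,dt,
\quad\tilde Y=\int_0^{t_*}(\omega\,dB+m\omega^2M\,dt).
\]
We have $\ln2\cosh y\ge My+\mathcal H(M)$, where $\mathcal H(M)$ is the entropy
of a spin of mean $M$, with equality at $M=\tanh y$. Moreover,
$\E M_{t_*}\tilde Y=\int_0^{t_*}(\omega\E\sigma+m\omega^2t)\,dt$ and
$\sum_{q_j>t}w_jq_j=1-tm(t)-\lambda(t)$. These give
\[
S(\zeta)\ge\E\mathcal H(M_{t_*})+\int_0^{t_*}\Big(\omega\,\E\sigma-\frac12\lambda\omega^2\Big)
=\E\mathcal H(M_{t_*})+\frac12\int_0^{t_*}\frac{\lambda_*^2}\lambda\,r',
\]
where we chose $\omega=\E\sigma/\lambda$. For $\lambda=\lambda_*$ every step is
an equality: $\tilde Y=Y_{r(t_*)}$, and $h_0=\hat Q$ attains the supremum by
(\ref{sp}) and (F4). Subtracting,
\begin{equation}\label{dS}
S(\zeta)-S(Q)\ge-\frac12\int_0^1k'r .
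\end{equation}
The equality case, with $t_*\to1$ and with $t_*=Q$, also gives
\begin{equation}\label{SQ}
S(Q)=\frac12\int_Q^1r=\E\mathcal H(M_Q)+\frac12s\hat Q .
\end{equation}
With (\ref{I}), this shows that $\Delta(1)=2[S(Q)-\alpha E(Q)]$.

\emph{Conclusion.} By (\ref{dE}) and (\ref{dS}), $S-\alpha E$ at $\zeta$
exceeds its value at $Q$ by at least $-\frac12\int k'\Delta'$. Since
$\Delta(Q)=0$ and $k=0$ near $1$,
\[
-\int_0^1k'\Delta'=k'(0^+)\Delta(0)+\int_{(0,Q)\cup(Q,1)}\Delta\,dk' .
\]
On each of the two intervals $\lambda_*$ is affine and $\lambda$ is positive
and concave, so $k$ is convex. Also, $k$ is nondecreasing on $[0,Q]$. Under
(\ref{crit}) the right side is nonnegative, which proves the criterion.

\subsection{Estimates at the saddle point}

From now on $\alpha\le1/7$. Since $K$ is a cone, $U_t(X)=U_0(X/\sqrt{1-t})$.
For $\phi=\ln U_Q$, the heat equation then reads
$\tr\nabla^2\phi+|\nabla\phi|^2+X\cdot\nabla\phi/s=0$. Averaging over
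$X=\sqrt QZ$ and integrating by parts, we find for every $Q$
\begin{equation}\label{Ep}
2E'(Q)=\E|\nabla\phi|^2=\E\tr H_Q/s\le2/s^2 .
\end{equation}
Since $\sech^2y\ge e^{-y^2}$, the second equation in (\ref{sp}) gives
$s^{-2}\le1+2\hat Q$. The continuous map on $\hat Q$ defined by (\ref{sp})
therefore preserves $[0,2\alpha/(1-4\alpha)]$, and has a fixed point there. At
this point
\begin{equation}\label{num}
\hat Q\le\tfrac23,\qquad s^2\ge1-4\alpha,\qquad 2\alpha/s\le0.44,\qquad Q/s\le4\alpha .
\end{equation}

For $t\ge Q$, write $L=\ln(s/(1-t))$ and $\varrho=r-\hat Q$. We need three
estimates.

\emph{The weights.} We have
\begin{equation}\label{rho}
L\le\varrho\le2L,\qquad\int_Q^1\varrho\,dt\ge2s\ln2 .
\end{equation}
The first inequality follows from (\ref{M}). The last follows from (\ref{SQ})
and $\mathcal H(M)\ge(1-M^2)\ln2$. For the second, Girsanov's formula and the
Cauchy--Schwarz inequality give
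\[
1-t=e^{-\varrho/2}\,\E\big[\sech(\hat Q^{1/2}Z)\sech(\hat Q^{1/2}Z+\varrho^{1/2}Z')\big]\le e^{-\varrho/2}s .
\]

\emph{The patterns.} Let $c(t)=\alpha\E\tr H_t(X_t)>0$ and
$c_0=c(Q)\le2\alpha/s$. Along $X_t$, the drift of $H$ is $H^2$. Hence
$c'=\alpha\E\tr H^2=\alpha b'$ and, by Cauchy--Schwarz,
$c''\ge2\alpha\E\tr H^3\ge2c'^2/c$. Therefore
\begin{equation}\label{conc}
\Delta'=\varrho-(c-c_0),\qquad 1/c\ \text{ is concave on }[Q,1).
\end{equation}

\emph{The boundary of the wedge.} We use the rotation argument of Kindler and
O'Donnell~\cite{KO}. Given $K$ and $X_Q$, let $A=\{z:X_Q+\sqrt s\,z\in K\}$,
which has Gaussian measure $U_Q=U_Q(X_Q)$. Let
$\psi(\theta)=\Prob(Z\in A,\ Z\cos\theta+Z'\sin\theta\notin A)$. On
$[0,\pi/2]$ this function is nondecreasing and, by a union bound, subadditive.
Splitting $\pi/2$ into $\lceil\pi/2\theta\rceil\le\pi/\theta$ equal angles gives
$\psi(\theta)\ge U_Q(1-U_Q)\theta/\pi$.

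For $\cos\theta=1-e^{-L}$, the conditional mean of $1-U_t(X_t)$ is
$\psi(\theta)/U_Q$, and $\theta\ge\sqrt2e^{-L/2}$. Since $-\ln U\ge1-U$ and
$\E U_Q\le1/2$, we obtain
\begin{equation}\label{iso}
I(t)\ge\frac{e^{-L/2}}{\sqrt2\,\pi}.
\end{equation}

\subsection{Verification of the criterion}

We show that (\ref{crit}) holds at this saddle point as soon as
$\Delta(1)\ge0$. For $t\le Q$, (\ref{hess}), (\ref{M}) and (\ref{num}) give
$\Delta''\ge1/s-2\alpha/s^2>0$. Since $\Delta(Q)=\Delta'(Q)=0$, we have
$\Delta\ge0$ there. Suppose now that $\Delta$ has a negative minimum on
$[Q,1]$. It is attained at an interior point $t$, where $c=c_0+\varrho$. We
exclude three ranges of $L$ in turn.

\emph{The range $L\le2.5$.} Since $1/c$ is concave and positive, $c\le c_0e^L$.
Integrating (\ref{conc}) with $\varrho\ge L$ and $c_0\le0.44$ gives
\[
\Delta/s\ge f(L):=1-(1+L)e^{-L}-0.44\,(L-1+e^{-L}).
\]
The derivative $f'=(1-e^{-L})[L/(e^L-1)-0.44]$ changes sign once, from positive
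to negative. Since $f(0)=0$ and $f(2.5)>0.01$, we have $f\ge0$ in this range.

\emph{The range $2.5\le L\le12$.} On $[Q,t]$ the function $1/c$ lies above its
chord, whose end values are $1/c_0$ and $1/(c_0+\varrho)$. The mean of $c-c_0$
over $[Q,t]$ is thus at most $\Gamma(c_0,\varrho)$, where
\[
\Gamma(c_0,\varrho)=\int_0^1\frac{c_0\varrho x\,dx}{c_0+\varrho(1-x)}
=c_0\Big[\Big(1+\frac{c_0}\varrho\Big)\ln\Big(1+\frac\varrho{c_0}\Big)-1\Big].
\]
This function increases in both arguments. With (\ref{rho}) we get, for any $L$,
\begin{equation}\label{mid}
\Delta(t)/s\ge\Pi(L)-\Gamma(c_0,2L),\qquad\Pi(L)=2\ln2-2(1+L)e^{-L}.
\end{equation}
The function $\Pi$ is increasing, so on an interval $[L_1,L_2]$ it suffices
that $\Pi(L_1)>\Gamma(0.44,2L_2)$. Four intervals cover the range:
\begin{center}
\begin{tabular}{l|cccc}
$[L_1,L_2]$ & $[2.5,2.8]$ & $[2.8,3.8]$ & $[3.8,7]$ & $[7,12]$\\ \hline
$\Pi(L_1)>$ & $0.811$ & $0.924$ & $1.171$ & $1.371$\\
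$\Gamma(0.44,2L_2)<$ & $0.804$ & $0.913$ & $1.145$ & $1.361$
\end{tabular}
\end{center}

\emph{The range $L\ge12$.} By (\ref{I}), (\ref{rho}) and (\ref{iso}),
\[
0>\Delta(t)=\Delta(1)+2\alpha I(t)-\int_t^1r
\ge\frac{2\alpha\,e^{-L/2}}{\sqrt2\,\pi}-se^{-L}\Big(\frac83+2L\Big).
\]
Hence $c_0\le2\alpha/s\le\bar c:=(12+9L)e^{-L/2}$. It follows that
\[
\Gamma(c_0,2L)\le\bar c\,\ln(1+2L/\bar c)\le(12+9L)(L/2-1.49)\,e^{-L/2}.
\]
The right side decreases for $L\ge12$ and is below $1.35$ at $L=12$. Since
$\Pi(L)>1.37$, (\ref{mid}) gives $\Delta(t)>0$, a contradiction.

We have shown that $\alpha\le\alpha_c^\pre$, and that the infimum in
(\ref{sigma}) is attained at the saddle point, whenever $\alpha\le1/7$ and
$S(Q)-\alpha E(Q)\ge0$ there. The last condition holds for $\alpha\le\aze$ by
definition, while $\alpha_c^\pre\le\aze$ by Result~1. Finally, (\ref{Ep}) and
(\ref{num}) give $E(Q)\le E(0)+Q/s\le E(0)+4\alpha$, so
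\[
S(Q)-\alpha E(Q)\ge(1-\alpha/\aan)\ln2-4\alpha^2 .
\]
This is positive for small $\alpha$, which completes (\ref{ze}). Since
$6\ln2>4$, it is also nonnegative at $\alpha=\aan(1-6\aan^2)$, which gives
(\ref{closed}) and completes the proof of Result~2.

\begin{thebibliography}{99}
\bibitem{Borra} F.~Borra, M.~Cosentino Lagomarsino, P.~Rotondo, M.~Gherardi. Generalization from correlated sets of patterns in the perceptron. arXiv:1903.06818.
\bibitem{GD} E.~Gardner, B.~Derrida. Optimal storage properties of neural network models. \emph{J. Phys. A} 21, 271 (1988).
\bibitem{Lopez} B.~L\'opez, M.~Schr\"oder, M.~Opper. Storage of correlated patterns in a perceptron. \emph{J. Phys. A} 28, L447 (1995).
\bibitem{Chung} S.~Chung, D.~D.~Lee, H.~Sompolinsky. Classification and geometry of general perceptual manifolds. \emph{Phys. Rev. X} 8, 031003 (2018).
\bibitem{Rotondo} P.~Rotondo, M.~Cosentino Lagomarsino, M.~Gherardi. Counting the learnable functions of structured data. arXiv:1903.12021.
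\bibitem{KM} W.~Krauth, M.~M\'ezard. Storage capacity of memory networks with binary couplings. \emph{J. Physique} 50, 3057 (1989).
\bibitem{DS} J.~Ding, N.~Sun. Capacity lower bound for the Ising perceptron. arXiv:1809.07742.
\bibitem{Huang} B.~Huang. Capacity threshold for the Ising perceptron. arXiv:2404.18902.
\bibitem{Shmalo} Y.~Shmalo. The storage capacity of the Ising perceptron: verification of the outstanding numerical conditions. arXiv:2607.11010.
\bibitem{TalMF} M.~Talagrand. \emph{Mean Field Models for Spin Glasses}, Vol.~II. Springer (2011).
\bibitem{BNSX} E.~Bolthausen, S.~Nakajima, N.~Sun, C.~Xu. Gardner formula for Ising perceptron models at small densities. arXiv:2111.02855.
\bibitem{Xu} C.~Xu. Sharp threshold for the Ising perceptron model. \emph{Ann. Probab.} 49 (2021).
\bibitem{NS} S.~Nakajima, N.~Sun. Sharp threshold sequence and universality for Ising perceptron models. \emph{Proc. SODA} (2023).
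\bibitem{OAI} OpenAI. The free energy of the Ising random perceptron. Preprint, 24 September 2026, github.com/openai/math.
\bibitem{FS} Fu and Sohn. Preprint on variational formulas for Ising and spherical perceptrons (2026), as described in~\cite{CM}.
\bibitem{CM} H.-B.~Chen, J.-C.~Mourrat. On Hamilton--Jacobi equations and perceptron models. arXiv:2611.20870.
\bibitem{Mourrat} J.-C.~Mourrat. Nonconvex interactions in mean-field spin glass models. \emph{Probab. Math. Phys.} 2 (2021).
\bibitem{ASS} M.~Aizenman, R.~Sims, S.~L.~Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B} 68, 214403 (2003).
\bibitem{CIM} H.-B.~Chen, V.~Issa, J.-C.~Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636.
\bibitem{AC} A.~Auffinger, W.-K.~Chen. The Parisi formula has a unique minimizer. \emph{Commun. Math. Phys.} 335 (2015).
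\bibitem{Uninv} J.-C.~Mourrat. Un-inverting the Parisi formula. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} (2025).
\bibitem{Pan} D.~Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer (2013).
\bibitem{PT} D.~Panchenko, M.~Talagrand. Guerra's interpolation using Derrida--Ruelle cascades. Preprint (2007).
\bibitem{TalUL} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer (2014).
\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS (2001).
\bibitem{KO} G.~Kindler, R.~O'Donnell. Gaussian noise sensitivity and Fourier tails. \emph{Proc. IEEE Conference on Computational Complexity} (2012).
\end{thebibliography}

\end{document}
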